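\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathfrak{C}}

\title{A short proof of the hyperbolic rigidity of Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give short proofs of two theorems of Genevois. The first is an algebraic criterion for a group to be hyperbolically elementary. The second says that Thompson's group $V$, whenever it acts on a Gromov-hyperbolic space with unbounded orbits, fixes exactly one point at infinity. Both proofs rest on one compactness lemma, which comes directly from the four-point inequality. The proof for $V$ is self-contained and does not use the criterion. We also give a direct proof that $V$ has Property $(FW_\infty)$.
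\end{abstract}

\tableofcontents

\section{Introduction}

Serre's Property (FA) and Kazhdan's Property (T) express that a group has no interesting action on trees or on Hilbert spaces. For Gromov-hyperbolic spaces, it would be too much to ask for bounded orbits, because every countably infinite group has a parabolic action. Following Genevois \cite{Gen}, we call a group \emph{hyperbolically elementary} if each of its isometric actions on a hyperbolic space has bounded orbits or preserves a set of one or two points at infinity. The main criterion of \cite{Gen} is the following.

\begin{thm}[{\cite[Theorem 1.1]{Gen}}]\label{thm:criterion}
A group $G$ is hyperbolically elementary as soon as it has subsets $A \subset B$ with these three properties.
\begin{itemize}
\item[(i)] For some $N \geq 0$, each element of $G$ is a product of at most $N$ elements of $A$.
\item[(ii)] Given $a,b \in B$, one can find conjugates $a',a''$ of $a$ in $G$ such that
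$$[a,a']=[a',a'']=[a'',b]=1.$$
\item[(iii)] Given $a,b \in G$, one can find $h,h_1,\ldots,h_r \in B$ such that, for each $k \in A$, there is some $f \in \langle h_1 \rangle \cdots \langle h_r \rangle$ for which $s=fkf^{-1}h$ satisfies $s,sa,sb \in B$.
\end{itemize}
\end{thm}

This criterion was designed for Thompson's group $V$, one of the first known infinite finitely presented simple groups \cite{CFP}.

\begin{thm}[{\cite[Theorems 1.2 and 4.6]{Gen}}]\label{thm:V}
If $V$ acts by isometries on a hyperbolic space with unbounded orbits, then it fixes exactly one point at infinity.
\end{thm}

In \cite{Gen}, Theorem \ref{thm:criterion} is obtained from a series of estimates on axes and nearest-point projections in hyperbolic graphs, based on the Morse lemma. Theorem \ref{thm:V} then requires four lemmas, with explicitly constructed elements of $V$, to check (i)--(iii). A last step uses quasimorphisms and the uniform simplicity of $V$ \cite{GG}. Balasubramanya, Fournier-Facio and Genevois later treated many other groups of homeomorphisms \cite[Theorem 5.1]{BFG}, and Fournier-Facio, Wu and Zaremsky built on their work \cite{FWZ}. However, the proof in \cite{BFG} is a reduction to Theorem \ref{thm:criterion}, and we know of no earlier proof of Theorem \ref{thm:V} which avoids this criterion.

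Our purpose is to prove both theorems with much less machinery. For $V$, the idea is as follows. Cut the Cantor set into three clopen pieces $U_1,U_2,U_3$, and let $P_i$ be the pointwise stabiliser of $U_i$. Then
$$V=P_1P_2P_1 \cup P_2P_1P_2.$$
So, if $V$ has unbounded orbits, then so do the subgroups supported in $U_1$ and in $U_2$, which are conjugate to the $P_i$. As these two subgroups commute, they have a common limit point. It is fixed by $P_1$, which centralises the first, and by $P_2$, which centralises the second. Hence it is fixed by $V$.

For Theorem \ref{thm:criterion}, all the projection estimates are replaced with one observation: if an elliptic isometry moves the basepoint far away, then its inverse moves it in the same direction. Neither proof involves geodesics, and our spaces are not assumed to be geodesic or proper. The proof of Theorem \ref{thm:V} quotes no theorem. That of Theorem \ref{thm:criterion} quotes only Gromov's theorem on independent loxodromic isometries, which \cite{Gen} uses for the same purpose.

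Genevois also proved a general statement leading from hyperbolic to cubical rigidity \cite[Theorem 1.3]{Gen}. We do not reprove it, but its application to $V$ can be obtained directly from the decomposition above.

\begin{thm}[{\cite[Corollary 1.4]{Gen}}]\label{thm:FW}
The group $V$ has Property $(FW_\infty)$: whenever it acts by automorphisms on a CAT(0) cube complex of finite dimension, it has a global fixed point.
\end{thm}

Several of our ingredients have a history. It is well known that commuting subgroups constrain each other's limit sets. See \cite[Section 4]{ABO}, \cite[Section 4]{HW} and, closest to our use, Caprace's argument for $H \wr \mathbb{Z}_2$ in \cite[Example 5.3]{Gen}. The idea of combining this principle with bounded generation comes from \cite{Gen}, and our Lemma \ref{lem:Belliptic} follows \cite[Lemma 4.2]{Gen}. The decomposition of $V$ is the analogue of a lemma on infinite symmetric groups \cite{DNT}; see also \cite{Bergman}. Lemma \ref{lem:elliptic} is a form of a classical inequality \cite[Corollaire 8.22]{GH}, and Lemma \ref{lem:involutions} uses a displacement trick of Burago, Ivanov and Polterovich \cite{BIP}. Finally, playing commuting conjugates against the dimension is a strategy used by Bridson \cite{Bridson} and by Kato \cite{Kato}, who extended Theorem \ref{thm:FW} to semi-simple actions on finite-dimensional complete CAT(0) spaces.

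Section \ref{section:prelim} contains the geometric lemmas, and Section \ref{section:V} the lemmas about $V$. Theorems \ref{thm:criterion} and \ref{thm:V} are proved in Section \ref{section:hyp}, and Theorem \ref{thm:FW} in Section \ref{section:cube}.

\section{Preliminaries}\label{section:prelim}

Let $X$ be a metric space with a basepoint $o$. For an isometry $g$, set $\|g\|=d(o,go)$. A set of isometries is \emph{bounded} if $\|\cdot\|$ is bounded on it, and $g$ is \emph{elliptic} if $\langle g \rangle$ is bounded. Since $\|gh\| \leq \|g\|+\|h\|$, finite products and conjugates of bounded sets are bounded. We use the same words for subsets of a group acting on $X$ by isometries.

The \emph{Gromov product} is $(x,y)_w=\frac12 \left( d(w,x)+d(w,y)-d(x,y) \right)$. In this section $X$ is $\delta$-hyperbolic, so that
\begin{equation}\label{eq:hyp}
(x,z)_o \geq \min \left( (x,y)_o,(y,z)_o \right)-\delta \quad \text{for all } x,y,z \in X.
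\end{equation}
Expanding the definition shows that, for every isometry $g$ and every $x \in X$,
\begin{equation}\label{eq:sum}
(go,x)_o+(g^{-1}o,g^{-1}x)_o=\|g\|.
\end{equation}

\begin{definition}
A sequence $(x_n)$ in $X$ \emph{escapes} if $d(o,x_n) \to \infty$. For two escaping sequences, we write $(x_n) \sim (y_n)$ if $(x_n,y_n)_o \to \infty$. By \eqref{eq:hyp}, this is an equivalence relation, and we call its classes \emph{directions}.
\end{definition}

Escaping sequences at bounded distance from each other are equivalent, because $(x,y)_o \geq d(o,x)-d(x,y)$. Isometries permute the directions, because $(gx,gy)_o$ and $(x,y)_o$ differ by at most $\|g\|$. An isometry which fixes the direction of a sequence also fixes the direction of each subsequence.

If $(x_n,x_m)_o \to \infty$ as $n,m \to \infty$, one says that $(x_n)$ \emph{converges} to its direction. Its subsequences, and the sequences equivalent to it, then converge to the same direction. The directions of convergent sequences form the usual \emph{boundary} $\partial X$. The \emph{limit set} $\Lambda S \subset \partial X$ of a set of isometries $S$ consists of the limits of the convergent sequences $(g_no)$ with $g_n \in S$.

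Our main lemma is a substitute for the compactness of $X \cup \partial X$.

\begin{lemma}\label{lem:compact}
Let $S=S^{-1}$ be an unbounded set of isometries, all fixing the direction of an escaping sequence $(x_n)$. Then a subsequence of $(x_n)$ converges to a point of $\Lambda S$.
\end{lemma}

\begin{proof}
For each $i \geq 1$, choose $g_i \in S$ with $\|g_i\| \geq 2(i+\delta)$. Fix $i$. For all large $n$, we have $(g_i^{-1}x_n,x_n)_o \geq i+\delta$. By \eqref{eq:sum}, either $(g_io,x_n)_o \geq i+\delta$ or $(g_i^{-1}o,g_i^{-1}x_n)_o \geq i+\delta$, and in the second case \eqref{eq:hyp} gives $(g_i^{-1}o,x_n)_o \geq i$. So any infinite set of indices $n$ has an infinite subset on which $(g_io,x_n)_o \geq i$, possibly after replacing $g_i$ with its inverse.

Doing this for $i=1,2,\ldots$ in turn and taking the diagonal, we get a subsequence $(y_n)$ such that $(g_io,y_n)_o \geq i$ whenever $n \geq i$. Then $(y_n,y_m)_o \geq i-\delta$ for $n,m \geq i$, so $(y_n)$ converges. As $(g_no,y_n)_o \geq n$, the sequence $(g_no)$ has the same limit.
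\end{proof}

\begin{cor}\label{cor:commute}
Let $H,K$ be groups of isometries with $[H,K]=1$. Then $H$ fixes $\Lambda K$ pointwise. If both groups are unbounded, then $\Lambda H=\Lambda K \neq \emptyset$.
\end{cor}

\begin{proof}
For $h \in H$ and $k \in K$, we have $d(ko,hko)=\|h\|$. So $H$ fixes the direction of every escaping sequence in $Ko$, which gives the first assertion. If both groups are unbounded, such sequences exist, and by Lemma \ref{lem:compact} each has a subsequence converging to a point of $\Lambda H$. Hence $\emptyset \neq \Lambda K \subset \Lambda H$, and we conclude by symmetry.
\end{proof}

The next two statements are needed only for Theorem \ref{thm:criterion}.

\begin{lemma}\label{lem:elliptic}
If $s_n$ are elliptic isometries with $\|s_n\| \to \infty$, then $(s_no) \sim (s_n^{-1}o)$.
\end{lemma}

\begin{proof}
Given an elliptic isometry $s$, choose $x \in \langle s \rangle o$ with $d(o,x) \geq \sup_{m \in \mathbb{Z}} \|s^m\|-1$. Then
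$$2\,(s^{\pm 1}o,x)_o=\|s\|+d(o,x)-d(o,s^{\mp 1}x) \geq \|s\|-1,$$
so \eqref{eq:hyp} gives $(so,s^{-1}o)_o \geq \frac12(\|s\|-1)-\delta$.
\end{proof}

The following is part of Gromov's classification of actions \cite[Section 8.2]{Gromov}. See \cite[Chapter 6]{DSU} for spaces which are neither proper nor geodesic.

\begin{thm}\label{thm:Gromov}
An unbounded group of isometries of $X$ which preserves no set of one or two points of $\partial X$ contains two loxodromic (in particular, non-elliptic) isometries without a common fixed point in $\partial X$.
\end{thm}

\section{Rigid stabilisers in Thompson's group $V$}\label{section:V}

Let $\C=\{0,1\}^{\mathbb{N}}$ be the Cantor set. A \emph{cylinder} is the set $u\C$ of the sequences which start with a given finite word $u$. Every clopen set is a finite disjoint union of cylinders. We call it \emph{proper} if it is neither $\emptyset$ nor $\C$.

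\begin{definition}
A \emph{prefix map} is a bijection $\bigsqcup_{i=1}^n u_i\C \to \bigsqcup_{i=1}^n v_i\C$ of the form $u_iz \mapsto v_iz$. \emph{Thompson's group} $V$ consists of the prefix maps $\C \to \C$. The \emph{rigid stabiliser} $V(U)$ of a clopen set $U$ is the subgroup of the elements which are the identity outside $U$.
\end{definition}

Prefix maps are stable under composition, inversion and restriction to clopen sets. Cutting a cylinder in two adds one piece to a partition, so any two non-empty clopen sets can be cut into the same number of cylinders. Applying this also to their complements, we get:

\begin{fact}\label{fact:extend}
There is a prefix map between any two non-empty clopen sets, and a prefix map between proper clopen sets extends to an element of $V$. In particular, the subgroups $V(U)$ with $U$ proper are isomorphic to $V$ and conjugate to one another.
\end{fact}

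From now on, we fix a partition $\C=U_1 \sqcup U_2 \sqcup U_3$ into non-empty clopen sets, and we set $P_i=V(\C \setminus U_i)$.

\begin{lemma}\label{lem:triple}
We have $V=P_1P_2P_1 \cup P_2P_1P_2$.
\end{lemma}

\begin{proof}
Let $g \in V$. By continuity, there is a cylinder $D \subset U_3$ such that $gD$ lies in a single $U_i$. Exchanging $U_1$ and $U_2$ if necessary, assume that $i \neq 2$. The sets $U_1 \sqcup U_2$, $D \sqcup U_2$ and $gD \sqcup U_2$ are proper, as each misses one of the three pieces. Take a prefix map $\varphi \colon U_1 \to D$. By Fact \ref{fact:extend}, there are $q,r \in V$ which are the identity on $U_2$ and which agree on $U_1$ with $\varphi$ and $g\varphi$ respectively. Then $q,r \in P_2$ and $r^{-1}gq \in P_1$, so $g \in P_2P_1P_2$.
\end{proof}

\begin{cor}\label{cor:unbounded}
If $V$ acts by isometries on a metric space with unbounded orbits, then $V(U)$ is unbounded for every proper clopen set $U$.
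\end{cor}

\begin{proof}
Otherwise its conjugates $P_1$ and $P_2$ would be bounded, and so would $V$.
\end{proof}

The next lemma serves only for the uniqueness in Theorem \ref{thm:V}. By an \emph{involution} we mean an element whose square is trivial.

\begin{lemma}\label{lem:involutions}
Every element of $V$ is a product of fifteen involutions.
\end{lemma}

\begin{proof}
We first recall why involutions generate $V$. Let $g \colon u_iz \mapsto v_iz$ be an element with $n$ pieces. If $n=1$, then $g=1$. Otherwise, looking at words of maximal length, we find two words $u0,u1$ among the $u_i$ and two words $v0,v1$ among the $v_i$. After composing $g$ with transpositions of the cylinders $v_i\C$, we may assume that $g(uz)=vz$ for all $z \in \C$. Now $g$ has $n-1$ pieces, and we conclude by induction.

By Lemma \ref{lem:triple}, it suffices to write each $g \in V(U)$, with $U$ proper, as a product of five involutions. Since $V(U) \cong V$, we have $g=t_1 \cdots t_m$ for some involutions $t_i \in V(U)$. Choose $m-1$ disjoint cylinders outside $U$, and identify each with $U$ by a prefix map. This embeds $V(U)^m \rtimes \mathrm{Sym}(m)$ into $V$, the last factor of $V(U)^m$ being $V(U)$ itself. Let $c$ be the $m$-cycle such that $c(y_1,\ldots,y_m)c^{-1}=(y_2,\ldots,y_m,y_1)$. Set $t=(t_1,\ldots,t_m)$ and $x=(x_1,\ldots,x_m)$, where $x_i=t_i \cdots t_m$. Then
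$$xcx^{-1}c^{-1}=(t_1,\ldots,t_{m-1},t_mg^{-1})=tg^{-1},$$
so $g=c \cdot xc^{-1}x^{-1} \cdot t$. Here $t$ is an involution, and a cycle is a product of two involutions.
\end{proof}

\section{Hyperbolic rigidity}\label{section:hyp}

We start with the criterion. Let $G$, $A$ and $B$ be as in Theorem \ref{thm:criterion}, and let $G$ act on a hyperbolic space $X$.

\begin{lemma}\label{lem:Belliptic}
If some $a \in B$ is not elliptic, then $G$ fixes a point of $\partial X$.
\end{lemma}

\begin{proof}
Let $b \in B$, and let $a',a''$ be given by (ii). By Corollary \ref{cor:commute}, we have $\Lambda \langle a \rangle=\Lambda \langle a' \rangle=\Lambda \langle a'' \rangle \neq \emptyset$, and $b$ fixes this set pointwise. Since $B$ generates $G$, the whole group fixes $\Lambda \langle a \rangle$ pointwise.
\end{proof}

\begin{lemma}\label{lem:pairs}
If $G$ is unbounded and every element of $B$ is elliptic, then any two elements $a,b \in G$ fix a common direction.
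\end{lemma}

\begin{proof}
By (i), there are $k_n \in A$ with $\|k_n\| \to \infty$. Property (iii) provides elements $s_n=f_nk_nf_n^{-1}h$ such that $s_n$, $s_na$ and $s_nb$ lie in $B$, and so are elliptic. The $f_n$ belong to $\langle h_1 \rangle \cdots \langle h_r \rangle$, which is bounded because the $h_i$ are elliptic. Hence $\|s_n\| \to \infty$. Using Lemma \ref{lem:elliptic} at both ends and $d(s_no,s_nao)=\|a\|$ in the middle, we get
$$(s_n^{-1}o) \sim (s_no) \sim (s_nao) \sim (a^{-1}s_n^{-1}o).$$
So $a$ fixes the direction of $(s_n^{-1}o)$, and the same argument applies to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $G$ is unbounded and preserves no set of one or two points of $\partial X$. Let $a,b \in G$ be given by Theorem \ref{thm:Gromov}. By Lemmas \ref{lem:Belliptic} and \ref{lem:pairs}, they both fix the direction of some escaping sequence. Lemma \ref{lem:compact}, applied to $S=\langle a \rangle$, provides a subsequence which converges to a point of $\partial X$. This point is fixed by $a$ and $b$, a contradiction.
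\end{proof}

We now turn to $V$. The argument is independent of Theorem \ref{thm:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:V}]
The subgroups $V(U_1)$ and $V(U_2)$ commute, and they are unbounded by Corollary \ref{cor:unbounded}. By Corollary \ref{cor:commute}, they have a common limit point $\xi$. For $i=1,2$, the group $P_i$ commutes with $V(U_i)$, so it fixes $\xi$ by the same corollary. By Lemma \ref{lem:triple}, $V$ fixes $\xi$.

It remains to show that any $\eta \in \partial X$ fixed by $V$ equals $\xi$. The set of the involutions of $V$ is unbounded, by Lemma \ref{lem:involutions}. Applying Lemma \ref{lem:compact} to this set and to a sequence converging to $\xi$, we find involutions $t_n$ such that $(t_no)$ converges to $\xi$. The set $S=\{t_n \mid n \geq 1\}$ is unbounded and satisfies $S=S^{-1}$. A second application of Lemma~\ref{lem:compact}, with a sequence converging to $\eta$, gives $\eta \in \Lambda S=\{\xi\}$.
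\end{proof}

\section{Cubical rigidity}\label{section:cube}

Let $X$ be a CAT(0) cube complex of finite dimension $m$, and $o$ a vertex. We regard halfspaces as sets of vertices, and we use the following standard facts \cite{Sageev,Roller}.
\begin{itemize}
\item The number of hyperplanes separating two vertices is their combinatorial distance.
\item Call two halfspaces $D,E$ \emph{transverse} if $D \cap E$, $D \cap E^c$, $D^c \cap E$ and $D^c \cap E^c$ are all non-empty. A family of pairwise transverse halfspaces has at most $m$ members.
\item A group of automorphisms with a bounded orbit fixes a point.
\end{itemize}
Our first lemma is contained in the proof of \cite[Theorem 5.1]{Sageev}.

\begin{lemma}\label{lem:skewer}
If a finitely generated group $G$ acts on $X$ with unbounded orbits, then $gD \subsetneq D$ for some $g \in G$ and some halfspace $D$.
\end{lemma}

\begin{proof}
A hyperplane which separates two vertices of $Go$ has a translate separating $o$ from its image under a generator. So these hyperplanes fall into finitely many $G$-orbits. If $x \in Go$ is far enough from $o$, then $m+1$ of the halfspaces containing $x$ but not $o$ lie in a single orbit. Two of them are not transverse. As both contain $x$ and miss $o$, one is strictly contained in the other.
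\end{proof}

\begin{lemma}\label{lem:centraliser}
Let $g$ be an automorphism and $D$ a halfspace with $gD \subsetneq D$. Then $g^no \in D$ and $g^{-n}o \notin D$ for all large $n$. Moreover, an infinite simple group whose action on $X$ commutes with $g$ stabilises $D$.
\end{lemma}

\begin{proof}
A vertex of $D \setminus gD$ lies in $g^nD$ exactly when $n \leq 0$, and only finitely many hyperplanes separate it from $o$. This gives the first assertion.

Let $\mathcal{D}$ be the set of all the halfspaces $E$ with $gE \subsetneq E$. The group $\langle g \rangle \cong \mathbb{Z}$ acts freely on $\mathcal{D}$. By the first assertion, each orbit has a member containing $go$ but not $o$, so the number $r$ of orbits is finite. The permutations of $\mathcal{D}$ which commute with $g$ therefore form a copy of $\mathbb{Z}^r \rtimes \mathrm{Sym}(r)$. Any homomorphism from an infinite simple group to this group is trivial.
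\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FW}]
Suppose that $V$ acts on $X$ with unbounded orbits. Take pairwise disjoint proper clopen sets $W_0,\ldots,W_m \subset \C$. The groups $V(W_i)$ pairwise commute, and they are unbounded by Corollary \ref{cor:unbounded}. Being isomorphic to $V$, they are finitely generated, infinite and simple \cite{CFP}. Lemma \ref{lem:skewer} provides $g_i \in V(W_i)$ and halfspaces $D_i$ with $g_iD_i \subsetneq D_i$.

Let $i \neq j$. By Lemma \ref{lem:centraliser}, $g_i$ stabilises $D_j$ and $g_j$ stabilises $D_i$. So, for large $n$ and for signs $\alpha,\beta \in \{\pm 1\}$, the vertex $g_i^{\alpha n}g_j^{\beta n}o$ lies in $D_i$ exactly when $\alpha=1$, and in $D_j$ exactly when $\beta=1$. Thus $D_0,\ldots,D_m$ are pairwise transverse, which is impossible in dimension $m$. We conclude that $V$ has bounded orbits, and hence fixes a point.
\end{proof}

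\end{document}
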